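\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsthm,amsmath,mathrsfs}

\theoremstyle{plain}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Thm}[Lemma]{Theorem}
\newtheorem*{Thm*}{Theorem}
\newtheorem{Prop}[Lemma]{Proposition}
\newtheorem{Cor}[Lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Lemma]{Definition}
\theoremstyle{remark}
\newtheorem*{Remark*}{Remark}
\newtheorem*{Remarks*}{Remarks}
\numberwithin{equation}{section}

\newcommand{\GGG}{\mathscr{G}}
\newcommand{\HHH}{\mathscr{H}}
\newcommand{\MMM}{\mathscr{M}}
\newcommand{\NNN}{\mathscr{N}}
\newcommand{\PPP}{\mathscr{P}}
\newcommand{\FFF}{\mathcal{F}}
\newcommand{\KKK}{\mathcal{K}}
\newcommand{\OOO}{\mathcal{O}}
\newcommand{\Fa}{\mathfrak{a}}
\newcommand{\Fm}{\mathfrak{m}}
\newcommand{\Fn}{\mathfrak{n}}
\newcommand{\Ft}{\mathfrak{t}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bJ}{\mathbb{J}}
\newcommand{\FF}{\mathbb{F}}
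\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\sW}{{}^sW}
\newcommand{\hatW}{\widehat W}
\newcommand{\hatZ}{\widehat Z}
\newcommand{\hatG}{\widehat G}
\newcommand{\bW}{\overline W}
\newcommand{\bWp}{\overline W{}^{\mathrm{perf}}}
\newcommand{\Zcr}{Z_{\mathrm{cr}}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\fppf}{\mathrm{fppf}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\incl}{\mathrm{incl}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Mult}{Mult}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\BT}{BT}
\DeclareMathOperator{\cre}{cr}
\newcommand{\HHom}{\underline{\mathrm{Hom}}}

\begin{document}

\title[A multilinear duality theorem]{A Multilinear Duality Theorem for Sheared Displays}
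\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Over any ring in which $p$ is nilpotent, we prove that the equivalence
between $p$-divisible groups and sheared displays respects multilinear
maps in any number of variables and with any target. More precisely, an
explicit two-term complex computes the multilinear $\Ext$ groups of the
Tate modules in degrees at most $2p-2$, and in all degrees up to bounded
torsion. The bound $2p-2$ is optimal for every prime $p$.
\end{abstract}

\maketitle

\section*{Introduction}

Let $p$ be a prime, possibly $2$, and let $R$ be a ring in which $p$ is
nilpotent.

Over complete local rings with perfect residue field, Zink \cite{Z1}
classified $p$-divisible groups by Dieudonn\'e displays, and Lau
\cite{La1} proved that this classification respects duality.
Equivalently, bilinear forms with values in the display $\GGG_m$ of
$\mu_{p^\infty}$ correspond to biextensions by $\mu_{p^\infty}$. The
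restriction on $p=2$ in these articles was removed in \cite{La2}, and Hoff
and Lau \cite{HL} have extended both results to every $R$, using sheared
displays. Here we allow any number of variables and any target, we pass
to higher $\Ext$ groups, and we find the range of degrees in which the
resulting statement is true.

A sheared display is a quadruple $\PPP=(P,Q,F,F_1)$ of the same shape as a
Dieudonn\'e display, formed with the fpqc sheaf $\sW$ of sheared Witt
vectors; see section \ref{Se1}. By \cite{HL}, the complex of sheaves
$$
Z(\PPP)=[Q\xrightarrow{F_1-\incl}P]
$$
is a resolution of the Tate module of the associated $p$-divisible group.
Given sheared displays $\PPP_0,\dots,\PPP_r$, let $P''$ be the sheaf of
multilinear maps $P_1\times\dots\times P_r\to P_0$, and let $Q''$ consist
of those which send $Q_1\times\dots\times Q_r$ to $Q_0$. There is a unique
map $F_1:Q''\to P''$ with
\begin{equation}
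\label{EqStar}\tag{$\star$}
(F_1\alpha)(F_1x_1,\dots,F_1x_r)=F_1(\alpha(x_1,\dots,x_r))
\qquad\text{for }x_j\in Q_j .
\end{equation}
These data define an object $\HHH$ which has all properties of a sheared
display, except that $F_1(Q'')$ need not generate $P''$. We call such
objects weak displays. The complex $Z(\HHH)$ is still defined, and
$H^0(R,Z(\HHH))$ is the group of multilinear maps of displays. A
multilinear map of $p$-divisible groups is a multilinear map of their Tate
modules, or equivalently a compatible system of multilinear maps of their
truncations.

\begin{Thm*}
Let $\PPP_0,\dots,\PPP_r$ be sheared displays over $R$, with $p$-divisible
groups $G_j$ and Tate modules $T_j$. Evaluation defines homomorphisms
$$
\psi^i:H^i(R,Z(\HHH))\to\Ext^i_R(T_1\otimes\dots\otimes T_r,T_0)
$$
with the following properties.
\begin{enumerate}
\item $\psi^i$ is bijective for $i\le 2p-2$ and injective for $i=2p-1$. In
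particular,
$$
\Mult(\PPP_1\times\dots\times\PPP_r,\PPP_0)\cong
\Mult(G_1\times\dots\times G_r,G_0).
$$
\item For every $i$, the kernel and cokernel of $\psi^i$ are killed by a
power of $p$ which depends only on $p$, $i$, and $r$.
\item For every $p$ there is an example with $r=1$ and $R=\bar\FF_p$ in
which $\psi^{2p-1}$ is not surjective.
\end{enumerate}
\end{Thm*}

There is a version for finite locally free group schemes, where the
optimal range is $i\le 2p-3$ (Theorem \ref{ThFin}). It covers multilinear
maps and biextensions for all $p$. The assertion on multilinear maps also
holds for Zink's nilpotent displays over $W(R)$ (Corollary \ref{CorW}).

One cannot obtain the theorem by iterating the usual duality, because
$\HHom(T_1,T_0)$ is in general not a Tate module. We prove instead a
duality theorem with coefficients in an arbitrary weak display (Theorem
\ref{ThMain}), which can be iterated. The Breen--Deligne resolution turns
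it into a question on functor cohomology. Over a perfect base we replace
$\sW$ by $A_{\mathrm{cris}}$ and use the conjugate filtration. The
nilradical of the base contributes a formal group, which is filtered by
vector groups. In both cases the cohomology of the classifying stack of
the Tate module is built from exterior powers. The bound $2p-2$ comes from
the $p$-th exterior power, the first one which is not a direct summand of
a tensor power.

Let us compare this with earlier work. For $i\le 1$, the case $r=1$ of (1)
and the case $r=2$, $\PPP_0=\GGG_m$ amount to the exact equivalence and
the duality theorem of \cite{HL}. Their counterparts for $F$-gauges are in
\cite{GM} and \cite{MM}, and weak displays play the role of the
$1$-bounded $F$-gauges of \cite{GM}. Zink \cite{Z2} attached biextensions
to bilinear forms of displays. Multilinear Dieudonn\'e theory over perfect
fields goes back to Goerss \cite{Go} and to Pink; see \cite{He}.
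Hedayatzadeh \cite{He} defined a homomorphism from multilinear maps of
nilpotent displays to multilinear maps of $p$-divisible groups, and proved
that it is bijective over perfect fields. We know of no earlier proof of
such a bijection over a general base, even for $r=2$ with arbitrary
target. The method of computing $\Ext$ groups by a functorial resolution
is Breen's, and the number $2p-2$ appears in his vanishing theorem
\cite{Br}. The use of Koszul complexes in functor cohomology is taken from
\cite{FLS}. Classifying stacks were brought into Dieudonn\'e theory by
Mondal \cite{Mo}, and the ring $A_{\mathrm{cris}}$ of a Tate module is
used in \cite{SW}.

Section \ref{Se1} states the duality theorem with coefficients. Section
\ref{Se2} contains the functor cohomology, and section \ref{Se3} the
proof. Assertions (1) and (2) are deduced in section \ref{Se4}, and (3) is
proved in section \ref{Se5}. An appendix supplies a vanishing result for
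the flat cohomology of $\sW$.

\section{Exposition of the duality homomorphism}
\label{Se1}

In all base rings $p$ is nilpotent. Unless we say otherwise, sheaves,
cohomology, and $\Ext$ refer to the fpqc topology on affine $R$-schemes,
with the usual bound on cardinalities. A ring $A$ is \emph{nilperfect} if
$A_{\red}$ is perfect. Every ring has a faithfully flat nilperfect
extension, obtained by adjoining $p$-power roots. We often use that a
derived $p$-complete complex $K$ with $K\otimes^L\ZZ/p=0$ is acyclic.

Let $W$ be the sheaf of Witt vectors, $f$ its Frobenius, and $\hatW$ the
ideal of vectors whose components are nilpotent and almost all zero. Put
$$
\bW=W/\hatW,\qquad \bWp=\varprojlim\nolimits_f\bW,\qquad
\sW=W\times_{\bW}\bWp .
$$
We write $v$ for the modified Verschiebung $x\mapsto V(u_0x)$ of
\cite{HL}. The unit $u_0\in W(\ZZ_p)$ is $1$ for odd $p$ and always
becomes $1$ in characteristic $p$. The following facts are in
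\cite[\S\S1--2]{HL}; see also \cite{Dr,BMV}.
\begin{enumerate}
\item[(W1)] The maps $f$ and $v$ lift to $\sW$, and $xv(y)=v(f(x)y)$. The
map $v$ is injective, and its image $I$ is the kernel of $\sW\to\OOO$. The
element $\tilde p=fv(1)$ lies in $p+\hatW$. In characteristic $p$, the map
$f$ is induced by the Frobenius of $\OOO$, and $fv=vf=p$.
\item[(W2)] If $A$ is nilperfect, then $\sW(A)$ is derived $p$-complete
and surjects onto $A$, and the sequence
$$
0\to\hatW(A)\to\sW(A)\to\bWp(A)\to0
$$
is exact. The ring $\bWp(A)$ has no $p$-torsion, and $\bWp(A)/p=A_{\red}$.
\item[(W3)] If $A$ is perfect, then $\sW(A)=W(A)$. If $A$ is local with
nilpotent maximal ideal and perfect residue field, then $\sW(A)$ is the
ring $\mathbb W(A)$ of \cite{La1}.
\end{enumerate}
Moreover $H^i(A,\sW)=0$ for $i>0$ if $A$ is nilperfect, by Proposition
\ref{PrA}.

\begin{Def}
A \emph{weak display} over $R$ is a quadruple $\PPP=(P,Q,F,F_1)$, where
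$Q\subseteq P$ are sheaves of $\sW$-modules and $F:P\to P$ and
$F_1:Q\to P$ are $f$-linear maps, subject to two conditions. Locally there
is a \emph{normal decomposition} $P=L\oplus U$ with $L$, $U$ finite free
and $Q=L\oplus IU$; and
$$
F_1(v(w)x)=wF(x)\qquad\text{for }w\in\sW,\ x\in P.
$$
It is a \emph{sheared display} if $F_1(Q)$ generates $P$. We put
$\Lie(\PPP)=P/Q$, and $Z(\PPP)$ is the complex $F_1-\incl:Q\to P$ in
degrees $0,1$.
\end{Def}

We have $F=\tilde pF_1$ on $Q$. If $\PPP$ is a sheared display and
$(l_i)$, $(u_j)$ are bases of $L$, $U$, then the elements $F_1l_i$ and
$Fu_j$ generate $P$ and hence form a basis. Our sheared displays are those
of \cite{HL}, written as sheaves.

\begin{Thm}[{\cite[Theorem A]{HL}}]
\label{ThHL}
There is an equivalence $\BT$ from sheared displays to $p$-divisible
groups over $R$ such that for $G=\BT(\PPP)$ the complex $Z(\PPP)$ is
naturally a resolution of $T=\varprojlim G[p^n]$, and
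$\Lie(G)\cong\Lie(\PPP)$.
\end{Thm}

The assertion on Lie algebras follows from the comparison in loc.\ cit.\
with the formal groups of \cite{Z2}. In the proof of Theorem \ref{ThMain},
full faithfulness of $\BT$ is needed only over perfect fields, and its
compatibility with duality is not used.

\begin{Lemma}
\label{LeHom}
Let $\PPP=(P,Q,F,F_1)$ be a sheared display and $\NNN=(P',Q',F,F_1)$ a
weak display. Let $P''=\HHom_{\sW}(P,P')$, and let $Q''$ be the subsheaf
of all $h$ with $h(Q)\subseteq Q'$. There is a unique weak display
$\HHH(\PPP;\NNN)=(P'',Q'',F,F_1)$ such that for $x\in Q$
\begin{equation}
\label{EqHom}
(F_1h)(F_1x)=F_1(hx)\quad(h\in Q''),\qquad
(Fh)(F_1x)=F(hx)\quad(h\in P'').
\end{equation}
Its Lie algebra is $\HHom_\OOO(Q/IP,\Lie(\NNN))$.
\end{Lemma}

\begin{proof}
The formulas determine $F_1h$ and $Fh$ and force $f$-linearity, because
$F_1(Q)$ generates $P$. So we may assume that there are normal
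decompositions $P=L\oplus U$ and $P'=L'\oplus U'$. A normal decomposition
of $P''$ is given by $U''=\HHom_{\sW}(L,U')$ and the sum $L''$ of the
other three blocks. This gives the Lie algebra. For $h\in Q''$ let $F_1h$
be the linear map with $F_1l_i\mapsto F_1(hl_i)$ and
$Fu_j\mapsto F(hu_j)$. The first formula holds for $x\in L$ and for
$x=v(w)u_j$, hence on $Q$. For $h\in P''$ put $Fh=F_1(v(1)h)$. Then
$F_1(v(w)h)$ and $wFh$ both send $F_1x$ to $wF(hx)$, so they are equal.
\end{proof}

Let $T\subseteq Q$ be the Tate module of $\BT(\PPP)$. For $x\in T$ we have
$F_1x=x$, so by \eqref{EqHom} the rule $h\otimes x\mapsto h(x)$ is a
homomorphism of complexes $Z(\HHH(\PPP;\NNN))\otimes T\to Z(\NNN)$. The
sheaf $T$ is torsion-free, and by adjunction we obtain the \emph{duality
homomorphism}
$$
\Psi:Z(\HHH(\PPP;\NNN))\to R\HHom(T,Z(\NNN)).
$$

\begin{Def}
A complex $C$ of groups or sheaves is \emph{negligible} if $H^i(C)=0$ for
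$i\le2p-2$ and each $H^i(C)$ is killed by a power of $p$. Whenever we
assert that a complex is negligible, it is part of the assertion that this
power depends only on $p$ and $i$, and in section \ref{Se4} also on $r$.
\end{Def}

Negligible complexes are stable under extensions and under fibres of
morphisms. By the usual spectral sequences they are also stable under
$R\Gamma$, and under $R\HHom(\FFF,-)$ for a sheaf $\FFF$.

\begin{Thm}
\label{ThMain}
For every sheared display $\PPP$ and every weak display $\NNN$ over $R$,
the cone of $\Psi$ is negligible.
\end{Thm}

\begin{Remark*}
For $\NNN=\GGG_m=(\sW,I,f,v^{-1})$, the weak display $\HHH(\PPP;\NNN)$ is
the dual display $\PPP^t$. In degree zero the theorem says that the Tate
module of $\BT(\PPP^t)$ is $\HHom(T,\ZZ_p(1))$. Thus
$\BT(\PPP^t)\cong\BT(\PPP)^\vee$, as in \cite{La1} and \cite{HL}.
\end{Remark*}

\section{Extensions of Tate modules}
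\label{Se2}

\subsection{Functor cohomology}

A lattice is a finitely generated free abelian group. In this section a
\emph{functor} is a functor from lattices to abelian groups, not
necessarily additive, and $\Id$ is the inclusion functor. The theorem of
Breen and Deligne \cite[Theorem 4.5]{Sch} gives a resolution
$\Delta_\bullet(X)\to X$, functorial in the abelian group $X$, whose terms
are finite sums of groups $\ZZ[X^n]$. On lattices this is a projective
resolution of $\Id$. For a functor $\Phi$ we put
$$
E(\Phi)=\Hom(\Delta_\bullet,\Phi),\qquad
E^i(\Phi)=H^iE(\Phi)=\Ext^i(\Id,\Phi).
$$
The terms of $E(\Phi)$ are finite sums of groups $\Phi(\ZZ^n)$, so $E$ is
exact and commutes with limits and filtered colimits. We need the
following results.
\begin{enumerate}
\item[(E1)] (Pirashvili; see \cite{FLS,FP}.) The complex $E(\Phi)$ is
acyclic if $\Phi$ is constant, or if $\Phi(X)=\Theta(X,X)$ for a functor
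of two variables with $\Theta(X,0)=\Theta(0,X)=0$.
\item[(E2)] (B\"okstedt; see \cite{FP}.) We have $E^{2m}(\Id)=\ZZ/m\ZZ$
and $E^{2m+1}(\Id)=0$ for $m\ge0$.
\end{enumerate}
By (E2) and universal coefficients, $E^0(\Id\otimes M)=M$. The group
$E^i(\Id\otimes M)$ vanishes for $1\le i\le2p-2$ if $M$ is a
$\ZZ_{(p)}$-module, and for all $i\ge1$ if $M$ is a $\QQ$-vector space.

Let $Y_\bullet$ be the nerve of the group $\ZZ$, a simplicial lattice with
$Y_m=\ZZ^m$. Let $B\Phi$ be the complex of functors associated with the
cosimplicial functor $X\mapsto\Phi(X\otimes Y_\bullet^\vee)$.

\begin{Lemma}
\label{LeSS}
There is a natural first quadrant spectral sequence
$$
E_2^{s,n}=E^s(H^nB\Phi)\Longrightarrow E^{s+n-1}(\Phi).
$$
\end{Lemma}

\begin{proof}
By the Yoneda lemma,
$\Hom(\Delta_s,\Phi(-\otimes Y_m^\vee))=\Hom(\Delta_s(-\otimes Y_m),\Phi)$.
The total complex of $\Delta_\bullet(-\otimes Y_\bullet)$ consists of
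projective functors and is quasi-isomorphic to
$\Id\otimes Y_\bullet\simeq\Id[1]$. Hence the total complex of $E(B\Phi)$
is quasi-isomorphic to $E(\Phi)[-1]$.
\end{proof}

\subsection{Good functors}

Recall that the cross effect $\cre_n\Phi(X_1,\dots,X_n)$ is a natural
direct summand of $\Phi(X_1\oplus\dots\oplus X_n)$, with
$\cre_0\Phi=\Phi(0)$, and that $\Phi$ has degree $\le n$ if
$\cre_{n+1}\Phi=0$. The diagonal $X\to X^n$ induces a map
$$
\delta_n:\Phi(X)\to\cre_n\Phi(X,\dots,X).
$$
Let us call $\Phi$ \emph{pure of degree $n$} if it has degree $\le n$ and
$\delta_n$ is injective. An example is $X\mapsto X^{\otimes n}\otimes M$.
Since $\cre_n$ is exact and commutes with colimits, pure functors of
degree $n$ are stable under subfunctors, extensions, and filtered
colimits. By the naturality of $\delta_n$, they receive no non-zero
homomorphism from a functor of degree $\le n-1$.

\begin{Lemma}
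\label{LeBd}
For $s\ge1$ and $n\ge0$ there is a positive integer which kills
$E^s(\Phi)$ for all functors $\Phi$ of degree $\le n$.
\end{Lemma}

\begin{proof}
These functors are stable under products, and $E^s$ commutes with
products. So it suffices to show that each $E^s(\Phi)$ is a torsion group,
that is, $E^s(\Phi\otimes\QQ)=0$. Assume then that $\Phi$ takes values in
$\QQ$-vector spaces. The case $n=0$ is (E1). For $n\ge1$ the functor
$\cre_n\Phi$ is additive in each variable, so the target of $\delta_n$ has
the form $X^{\otimes n}\otimes M$. The addition $X^n\to X$ induces a map
$\sigma$ in the opposite direction, and $\delta_n\sigma$ is the norm of
the symmetric group. Hence $\Phi$ is the direct sum of the invariants in
$X^{\otimes n}\otimes M$ and the kernel of $\delta_n$, which has degree
$\le n-1$. We conclude by (E1), (E2), and induction.
\end{proof}

\begin{Def}
A functor $\Phi$ with values in $\ZZ_{(p)}$-modules is \emph{good} if
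$H^nB\Phi$ is pure of degree $n$ for all $n$, and $E^i(\Phi)=0$ for
$1\le i\le2p-3$.
\end{Def}

\begin{Prop}
\label{PrGood}
Good functors are stable under extensions and filtered colimits, and $E^0$
preserves short exact sequences of good functors. For each $i\ge1$ there
is a power of $p$ which kills $E^i(\Phi)$ for all good $\Phi$.
\end{Prop}

\begin{proof}
Let $0\to\Phi'\to\Phi\to\Phi''\to0$ be exact with $\Phi'$, $\Phi''$ good.
The connecting maps $H^{n-1}B\Phi''\to H^nB\Phi'$ vanish by purity. Thus
$H^nB\Phi$ is an extension of pure functors of degree $n$, and $\Phi$ is
good. The sequence stays exact under $E^0$ because $1\le 2p-3$. Filtered
colimits are clear. For the last assertion consider the terms $E_2^{s,n}$
of Lemma \ref{LeSS} with $s+n=i+1$. If $s=0$, then $n\ge2$ and the term
vanishes by purity. The other terms are bounded by Lemma \ref{LeBd}.
\end{proof}

\subsection{The coordinate ring of a Tate module}

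Let $G$ be a $p$-divisible group over a ring $S$, with Tate module $T$,
and put $\Ft=\Lie(G^\vee)$. For a lattice $X$ write
$$
T_X=\HHom(X,T)=\Spec A_X .
$$
The flat $S$-algebra $A_X$ is covariant in $X$, and there is a
tautological homomorphism $X\to T(A_X)$. For a sheaf $\FFF$ let
$\FFF(A_\bullet)$ be the functor $X\mapsto\FFF(A_X)$. The resolution
$\Delta_\bullet(T)\to T$ gives $\Hom_S(T,\FFF)=E^0(\FFF(A_\bullet))$. If
$\FFF$ has no higher cohomology on the schemes $T_X$, it gives
\begin{equation}
\label{EqBD}
R\Hom_S(T,\FFF)=E(\FFF(A_\bullet)).
\end{equation}

We recall the co-Lie complex of $G[p^m]$ from \cite[2.2.1]{Il}. If
$p^mS=0$, its homology consists of the finite projective module $\omega_G$
in each of the degrees $0$ and $1$. The inclusion $G[p^m]\to G[p^{m+1}]$
induces the identity on $H_0$ and multiplication by $p$ on $H_1$. For the
projection $G[p^{m+1}]\to G[p^m]$ it is the other way round. In
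particular, the cotangent complex of $A_X$ is
\begin{equation}
\label{EqCot}
L_{A_X/S}\cong A_X\otimes_S(\omega_G\otimes X)[1].
\end{equation}

\begin{Lemma}
\label{LeH}
For an $S$-module $M$ with trivial action, the Hochschild cohomology
$H^n(T,M)$ is isomorphic to $\Lambda^n\Ft\otimes_SM$, naturally in $G$ and
$M$.
\end{Lemma}

\begin{proof}
Let $B_m$ be the coordinate ring of $G^\vee[p^m]$ and $\ell_m$ its co-Lie
complex. The Hochschild complex of $G[p^m]$ is obtained by applying
$\Hom_S(-,M)$ to the bar complex of the augmented algebra $B_m$. So there
is a spectral sequence
\begin{equation}
\label{EqUC}
\Ext^i_S(\Tor_j^{B_m}(S,S),M)\Longrightarrow H^{i+j}(G[p^m],M).
\end{equation}
Since $L_{S/B_m}=\ell_m[1]$, Quillen's fundamental spectral sequence
\cite[Theorem 6.3]{Qu} and d\'ecalage give a first quadrant spectral
sequence
$$
H_s(L\Lambda^j\ell_m)\Longrightarrow\Tor_{s+j}^{B_m}(S,S).
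$$
By the description above, $\ell_m\to\omega_{G^\vee}$ is an isomorphism of
pro-objects in the derived category of $S$. Hence the pro-module
$(\Tor_j^{B_m}(S,S))_m$ is isomorphic to the projective module
$\Lambda^j\omega_{G^\vee}$. Now take the colimit of \eqref{EqUC} over $m$.
\end{proof}

\begin{Prop}
\label{PrBasic}
Let $\nu$ be a finite projective $S$-module, $M$ any $S$-module, and
$b\ge0$. The functor
$$
\Phi(X)=A_X\otimes_S\Gamma^b_S(\nu\otimes X)\otimes_SM
$$
is good. Naturally in $M$, the module $E^0(\Phi)$ is $\Ft\otimes_SM$ for
$b=0$, it is $\nu\otimes_SM$ for $b=1$, and it is zero for $b\ge2$.
\end{Prop}

\begin{proof}
The simplicial scheme $T_{X\otimes Y_\bullet^\vee}$ is the nerve of $T_X$,
which is the Tate module of a $p$-divisible group with dual
$G^\vee\otimes X$. The complex $\Gamma^b(\nu\otimes X\otimes
Y_\bullet^\vee)$ is dual to $\Sym^b((\nu\otimes X)^\vee\otimes
Y_\bullet)$, so by d\'ecalage it is homotopy equivalent to
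$\Lambda^b(\nu\otimes X)[-b]$. Lemma \ref{LeH} and the Eilenberg--Zilber
theorem give
\begin{equation}
\label{EqHB}
(H^nB\Phi)(X)=\Lambda^{n-b}(\Ft\otimes X)\otimes_S
\Lambda^b(\nu\otimes X)\otimes_SM,
\end{equation}
which is zero for $n<b$. Antisymmetrisation is a split injection on finite
projective modules, so it embeds this functor into one of the form
$X^{\otimes n}\otimes M'$. Thus \eqref{EqHB} is pure of degree $n$.

Put $V_X=(\Ft\oplus\nu)\otimes X$. Then \eqref{EqHB} is a direct summand
of $\Lambda^nV_X\otimes M$. For $2\le n<p$ the latter is a direct summand
of $V_X^{\otimes n}\otimes M$, so it is killed by all $E^s$, according to
(E1). For every $n\ge2$ the Koszul complex
$$
0\to\Lambda^nV_X\to\Lambda^{n-1}V_X\otimes V_X\to\dots\to
V_X\otimes\Sym^{n-1}V_X\to\Sym^nV_X\to0
$$
stays exact after tensoring with $M$, and (E1) applies to its inner terms.
Hence
\begin{equation}
\label{EqKos}
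E^s(\Lambda^nV_\bullet\otimes M)\cong
E^{s-n+1}(\Sym^nV_\bullet\otimes M).
\end{equation}
Using also (E1) for $n=0$ and (E2) for $n=1$, we see that the term
$E_2^{s,n}$ of Lemma \ref{LeSS} can be non-zero only in the following
cases:
\begin{equation}
\label{EqList}
(s,n)=(0,1);\qquad n=1,\ s\ge2p-1;\qquad n\ge p,\ s\ge n-1.
\end{equation}
In the last two cases $s+n-1\ge2p-2$. So $\Phi$ is good, and
$E^0(\Phi)=E^0(H^1B\Phi)$ has the stated value.
\end{proof}

In particular $\Hom_S(T,\Ga)=\Ft$. Taking for $M$ an $S$-algebra, we also
see that the formation of $E^0(A_\bullet\otimes\Gamma^b(\nu\otimes-))$
commutes with base change.

\section{Proof of the duality theorem}
\label{Se3}

Let $\HHH=\HHH(\PPP;\NNN)$ and $G=\BT(\PPP)$. Consider the nilperfect
$R$-algebras $S$ over which $\PPP$ and $\NNN$ have normal decompositions.
They form a basis of the topology, so it suffices to show that the cone of
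$R\Gamma(S,\Psi)$ is negligible for each of them. We fix such an $S$. The
letters $P,Q,L,U$ and $P',Q',L',U'$ now denote modules of sections over
$S$, and tensor products with them are taken over $\sW(S)$.

If $S$ is perfect, then $A_X$ is semiperfect. Indeed, the relative
Frobenius of $T_X$ is a closed immersion, because its composition with the
Verschiebung is the closed immersion $p:T_X\to T_X$. It follows that $A_X$
is nilperfect for all our $S$. The terms of $Z(\NNN)$ and $Z(\HHH)$ are
finite sums of copies of $\sW$ and $I\cong\sW$. By Proposition \ref{PrA}
and \eqref{EqBD}, the map $R\Gamma(S,\Psi)$ is therefore
$$
\Psi_S:Z(\HHH)(S)\to E(Z(\NNN)(A_\bullet)).
$$
Here the target is a total complex, and $\Psi_S(h)$ is the element of
$E^0$ given by the composition of $X\to T(A_X)$ with $h$. Let $C(S)$ be
the cone of $\Psi_S$. It is derived $p$-complete.

The homomorphism of sheaves $T\to Q\to Q/IP$ induces a linear map
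$$
\eta:(Q/IP)^\vee\to\Hom_S(T,\Ga)=\Ft
$$
of finite projective $S$-modules, compatible with base change.

\subsection{The perfect case}

\begin{Prop}
\label{PrPerf}
If $S$ is perfect, then $\eta$ is bijective and $C(S)$ is negligible.
\end{Prop}

Assume that $S$ is perfect and let $A=A_X$. By \eqref{EqCot} this ring is
quasiregular semiperfect. Let $A^\flat$ be its inverse limit perfection
and $J$ the kernel of $A^\flat\to A$, so that
$J/J^2=A\otimes_S(\omega_G\otimes X)$. Let $\bA=\bA_X$ be the ring
$A_{\mathrm{cris}}(A)$, the $p$-adic completion of the divided power
envelope $\bA^0$ of $W(A^\flat)\to A$. It is a $W(S)$-algebra with a
Frobenius $\varphi$. Let $\bJ=\bJ_X$ be the kernel of $\bA\to A$. This
ideal is generated by $p$ and the divided powers $\gamma_n[x]$ with
$x\in J$ and $n\ge1$.

By \cite[\S8.2]{BMS}, the ring $\bA$ has no $p$-torsion, and $\bA/p$ has a
functorial increasing exhaustive filtration whose graded pieces are the
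Frobenius twists of
\begin{equation}
\label{EqConj}
\Gamma^b_A(J/J^2)=A_X\otimes_S\Gamma^b_S(\omega_G\otimes X),\qquad b\ge0.
\end{equation}
The Frobenius of $\bA/p$ is the projection to $A$ followed by the
inclusion of the piece with $b=0$. Hence $\bJ=\varphi^{-1}(p\bA)$, and we
put $\varphi_1=\varphi/p:\bJ\to\bA$.

The homomorphism $\rho$ of the next lemma is due to \cite{HL}. Comparing
two coefficient rings by a nilpotence property of $\varphi_1$ is a method
of Zink and Lau; see \cite{Z2,La2,La3}.

\begin{Lemma}
\label{LeRho}
There is a natural surjective homomorphism of $W(S)$-algebras
$\rho:\bA\to\sW(A)$ over $A$ with $\rho\varphi=f\rho$, and with
$\rho\varphi_1=v^{-1}\rho$ on $\bJ$. Its kernel $K$ is stable under
$\varphi_1$, and every element of $K/pK$ is killed by a power of
$\varphi_1$.
\end{Lemma}

\begin{proof}
As $A$ is semiperfect, $f$ is surjective on $\hatW(A)$, and so on $\sW(A)$
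by (W2). Thus $I(A)=vf(\sW(A))=p\,\sW(A)$. This principal ideal inherits
divided powers from $p\ZZ_p$. Hence the map
$W(A^\flat)=\sW(A^\flat)\to\sW(A)$ extends to $\bA^0$. Since
$\bA^0/p^m=\bA/p^m$ is flat over $\ZZ/p^m$, the maps
$p:\bA^0[p^{m+1}]\to\bA^0[p^m]$ are surjective. Therefore $\bA$ is $H^0$
of the derived $p$-completion of $\bA^0$, and our map extends uniquely to
a ring homomorphism $\rho$ on $\bA$. It is surjective modulo $p$, hence
surjective. Naturality with respect to the Frobenius of $A$ gives
$\rho\varphi=f\rho$.

If $y\in A^\flat$ has nilpotent image $\bar y\in A$, the definition of
$\sW$ shows that $\rho[y]=[\bar y]\in\hatW(A)$. So for $x\in J$ the
elements $\gamma_n[x]$ with $n\ge 1$ and $v^i[x]$ with $i\ge 0$ lie in
$K$. We have
\begin{equation}
\label{EqPhi}
\varphi_1(v^{i+1}[x])=v^i[x],\qquad
\varphi_1(\gamma_n[x])=\frac{(pn)!}{p\cdot n!}\,\gamma_{pn}[x],
\end{equation}
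where the coefficient has valuation $n-1$. The relation
$\rho\varphi_1=v^{-1}\rho$ holds on $p\bA$ because $p=vf$, and on the
multiples of $\gamma_n[x]$ because both sides vanish. So it holds on
$\bJ$, and $K$ is stable under $\varphi_1$.

In view of \eqref{EqPhi}, it remains to show that the $\gamma_n[x]$ and
$v^i[x]$ generate the $\bA$-module $K/pK$. Modulo the $\gamma_n[x]$, an
element of $K\subseteq\bJ$ has the form $pa$ with $p\rho(a)=0$. Then
$f\rho(a)=0$, so $\rho(a)$ lies in $\hatW(A)$ and is a finite sum
$\sum v^i[\bar y_i]$ with $\bar y_i^p=0$. Choose lifts $y_i\in A^\flat$.
Then $y_i^p\in J$ and $a-\sum v^i[y_i]\in K$, so
$pa\equiv\sum v^{i+1}[y_i^p]$ modulo $pK$.
\end{proof}

Consider the complex of functors
$$
\Zcr(\NNN)=[\,\bA_\bullet\otimes L'\oplus\bJ_\bullet\otimes U'
\xrightarrow{\;p^{-1}(\varphi\otimes F)-\incl\;}\bA_\bullet\otimes P'\,].
$$
Its first term is the kernel of
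$\bA_\bullet\otimes P'\to A_\bullet\otimes P'/Q'$, so the complex is
functorial in $\NNN$. The map $\rho$ induces a surjection
\begin{equation}
\label{EqCr}
\Zcr(\NNN)\to Z(\NNN)(A_\bullet),
\end{equation}
whose kernel is given by the endomorphism $\varphi_1\otimes F-1$ of
$K\otimes P'$. This group is derived $p$-complete without $p$-torsion, and
the endomorphism is bijective modulo $p$ by Lemma \ref{LeRho}. Hence
\eqref{EqCr} is a quasi-isomorphism. Put
$$
D=E^0(\bA_\bullet),\qquad D_1=E^0(\bJ_\bullet).
$$
Then $D_1$ is the kernel of $D\to E^0(A_\bullet)=\Ft$, and it is also the
set of $d\in D$ with $\varphi(d)\in pD$.

\begin{Lemma}
\label{LeD}
The complex $\tau_{\ge1}E(\bA_\bullet)$ is negligible. The $W(S)$-module
$D$ is finite projective, its rank is the height of $G$, and the formation
of $D/pD$ commutes with passage to the residue fields of $S$.
\end{Lemma}

\begin{proof}
By \eqref{EqConj} and Propositions \ref{PrGood} and \ref{PrBasic}, the
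functor $\bA_\bullet/p$ is good, and hence so is each $\bA_\bullet/p^m$.
There are exact sequences
$$
0\to\varprojlim\nolimits^1E^{i-1}(\bA_\bullet/p^m)\to E^i(\bA_\bullet)\to
\varprojlim E^i(\bA_\bullet/p^m)\to0,
$$
and the groups $E^0(\bA_\bullet/p^m)$ form a surjective system. It follows
that $E^i(\bA_\bullet)$ is zero for $1\le i\le2p-3$, and that for every
$i\ge1$ it is killed by a power of $p$ depending only on $p$ and $i$. The
group $E^{2p-2}(\bA_\bullet)$ has no $p$-torsion since
$E^{2p-3}(\bA_\bullet/p)=0$, so it vanishes too.

Since $E^1(\bA_\bullet)=0$ we have $D/pD=E^0(\bA_\bullet/p)$. By the same
two propositions, this is an extension of the Frobenius twists of
$\omega_G$ and $\Ft$, compatibly with base change. As $D$ is $p$-adically
complete without $p$-torsion, the lemma follows.
\end{proof}

By \eqref{EqCr}, for every weak display $\NNN$ over $S$ with a normal
decomposition we get
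\begin{equation}
\label{EqYon}
\Hom_S(T,H^0Z(\NNN))=
\{z\in D\otimes L'\oplus D_1\otimes U'\mid(\varphi\otimes F)z=pz\}.
\end{equation}
For $\NNN=\PPP$ the identity of $T$ gives an element
$\theta\in D\otimes L\oplus D_1\otimes U$, and thus a linear map
$\iota:P^\vee\to D$. It sends $\tilde Q=pL^\vee\oplus U^\vee$ into $D_1$,
and $\eta$ is the composition
\begin{equation}
\label{EqEta}
P^\vee/\tilde Q\xrightarrow{\;\iota\;}D/D_1\hookrightarrow\Ft .
\end{equation}

\begin{Lemma}
\label{LeIota}
The map $\iota$ and both maps in \eqref{EqEta} are bijective.
\end{Lemma}

\begin{proof}
It suffices to show that $\iota$ and $\eta$ are bijective. By Lemma
\ref{LeD} and Nakayama's lemma we may assume that $S=k$ is a perfect
field.

The Verschiebung gives an endomorphism $g$ of the scheme $T_X$, natural in
$X$, whose composition with the absolute Frobenius is multiplication by
$p$. Hence $\varphi g^*=p$ on $D$, so $pD\subseteq\varphi(D)\subseteq D$.
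Thus $\varphi$ is bijective on $D[1/p]$, and $D_1=p\varphi^{-1}(D)$. Let
$P^\circ=D^\vee$, and define $F_1$ on $P^\circ[1/p]$ by
$\langle F_1y,\varphi d\rangle=f\langle y,d\rangle$. The module
$$
Q^\circ=F_1^{-1}(P^\circ)=\{y\mid\langle y,D_1\rangle\subseteq pW(k)\}
$$
lies between $pP^\circ$ and $P^\circ$, so
$\PPP^\circ=(P^\circ,Q^\circ,pF_1,F_1)$ is a sheared display over $k$.

Let $\NNN$ run through the sheared displays over $k$ with a normal
decomposition. The right side of \eqref{EqYon} is $\Hom(\PPP^\circ,\NNN)$,
and the left side is $\Hom(\PPP,\NNN)$ by Theorem \ref{ThHL}. By the
Yoneda lemma, $\theta:\PPP^\circ\to\PPP$ is an isomorphism. So its
transpose $\iota$ is bijective with $\iota(\tilde Q)=D_1$, and $\eta$ is
injective. The rank of $P$ is the height of $G$, and $\dim P/Q=\dim G$.
Hence $\dim Q/pP=\dim G^\vee$, and $\eta$ is bijective.
\end{proof}

\begin{proof}[Proof of Proposition \ref{PrPerf}]
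It remains to treat $C(S)$. Apply $E$ to
$0\to\bJ_\bullet\to\bA_\bullet\to A_\bullet\to0$. The functor $A_\bullet$
is good, and $D\to\Ft$ is surjective by Lemma \ref{LeIota}. So Lemma
\ref{LeD} implies that $\tau_{\ge1}E(\bJ_\bullet)$ is negligible.

The rule $h\mapsto(1\otimes h)(\theta)$ defines a map
$$
Z(\HHH)(S)\to E^0(\Zcr(\NNN))=
[D\otimes L'\oplus D_1\otimes U'\to D\otimes P'].
$$
It commutes with the differentials by \eqref{EqHom} and the equation
$(\varphi\otimes F)\theta=p\theta$, and it lifts $\Psi_S$ along
\eqref{EqCr}. It is an isomorphism by Lemma \ref{LeIota}, since
$P''=P^\vee\otimes P'$ and $Q''=P^\vee\otimes L'\oplus\tilde Q\otimes U'$.
Thus $C(S)$ is the fibre of a morphism between finite sums of copies of
$\tau_{\ge1}E(\bA_\bullet)$ and $\tau_{\ge1}E(\bJ_\bullet)$, and so it is
negligible.
\end{proof}

\subsection{The infinitesimal case}

Let $S$ again be nilperfect, with nilradical $\Fn$. The map $\eta$ is
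bijective, because it is so modulo $\Fn$. Let $\Fa$ be a non-unitary
$S$-algebra which is a filtered union of nilpotent subalgebras. As in
\cite{Z2} put
$$
\hatZ(\NNN,\Fa)=[\hatW(\Fa)\otimes L'\oplus v\hatW(\Fa)\otimes U'
\xrightarrow{F_1-\incl}\hatW(\Fa)\otimes P'],
$$
where $F_1(w\otimes l)=f(w)\otimes F_1l$ and
$F_1(v(w)\otimes u)=w\otimes Fu$, and let
$\hatG_\NNN(\Fa)=H^1\hatZ(\NNN,\Fa)$. The next lemma and its proof are
those of \cite[Theorem 81]{Z2}; the point is that they apply to weak
displays.

\begin{Lemma}
\label{LeZink}
We have $H^0\hatZ(\NNN,\Fa)=0$. The functor $\hatG_\NNN$ is exact and
commutes with filtered unions. If $\Fa^2=0$, then
$a\otimes x\mapsto[a]\otimes x$ induces an isomorphism
$\Fa\otimes_S\Lie(\NNN)\cong\hatG_\NNN(\Fa)$.
\end{Lemma}

\begin{proof}
The functor $\hatW$ is exact and commutes with filtered unions, so it
suffices to treat the case $\Fa^2=0$. Then $\hatW(\Fa)$ is the direct sum
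of the submodules $v^i[\Fa]$, and $f[\Fa]=0$. We extend $F_1$ to all of
$\hatW(\Fa)\otimes P'$ by $F_1([a]\otimes x)=0$. The extension lowers $i$,
so $F_1-1$ is bijective on $\hatW(\Fa)\otimes P'$. Hence the differential
of $\hatZ(\NNN,\Fa)$ is injective, and $F_1-1$ maps the complement
$[\Fa]\otimes U'$ of its source isomorphically onto its cokernel. On
$[\Fa]\otimes P'$ we have $F_1-1=-1$.
\end{proof}

For $x\in T(A_X)$, the rule $w\otimes h\mapsto w\cdot h(x)$ is a
homomorphism of complexes $\hatZ(\HHH,\Fa)\to\hatZ(\NNN,\Fa\otimes_SA_X)$,
by \eqref{EqHom}. This gives
$$
\widehat\Psi_\Fa:\hatZ(\HHH,\Fa)\to E(\hatZ(\NNN,\Fa\otimes_SA_\bullet)).
$$

\begin{Prop}
\label{PrInf}
The cone of $\widehat\Psi_\Fa$ is negligible.
\end{Prop}

\begin{proof}
Let $\Phi_\Fa=\hatG_\NNN(\Fa\otimes_SA_\bullet)$. We claim that $\Phi_\Fa$
is good and that $\hatG_\HHH(\Fa)\to E^0(\Phi_\Fa)$ is bijective. If
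$\Fa^2=0$, then $\Phi_\Fa=A_\bullet\otimes_SM$ with
$M=\Fa\otimes_S\Lie(\NNN)$, which is good by Proposition \ref{PrBasic}. By
Lemmas \ref{LeHom} and \ref{LeZink}, the map in question is the
isomorphism
$$
\eta\otimes1:(Q/IP)^\vee\otimes_SM\to\Ft\otimes_SM.
$$
Since $A_X$ is flat, $\Phi_\Fa$ is exact in $\Fa$. So Proposition
\ref{PrGood} extends the claim to nilpotent $\Fa$ by induction, and then
to filtered unions. The cone of $\widehat\Psi_\Fa$ is therefore
$(\tau_{\ge1}E(\Phi_\Fa))[-1]$, which is negligible by the same
proposition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThMain}]
Let $A$ be nilperfect and let $\Fa\subset A$ be an ideal of nilpotent
elements. By (W2), the three-term complex
$\hatW(\Fa)\to\sW(A)\to\sW(A/\Fa)$ is quasi-isomorphic to
$\bWp(A)\to\bWp(A/\Fa)$, so it becomes acyclic under $\otimes^L\ZZ/p$. We
apply this to $\Fn\subset S$ and to $\Fn\otimes_SA_X\subset A_X$. It
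follows that the natural map from the cone of $\widehat\Psi_\Fn$ to the
fibre of $C(S)\to C(S/\Fn)$ becomes an isomorphism under $\otimes^L\ZZ/p$.
Its target is derived $p$-complete. So is its source, since by Proposition
\ref{PrInf} each cohomology group is killed by a power of $p$. Hence the
map is an isomorphism, and $C(S)$ is negligible by Propositions
\ref{PrPerf} and \ref{PrInf}.
\end{proof}

\section{Multilinear maps}
\label{Se4}

Let $\PPP_1,\dots,\PPP_r$ be sheared displays over $R$, where $r\ge1$,
with groups $G_j$ and Tate modules $T_j$. For a weak display $\NNN$ define
inductively
$$
\HHH(\PPP_1,\dots,\PPP_r;\NNN)=
\HHH(\PPP_1;\HHH(\PPP_2,\dots,\PPP_r;\NNN)).
$$
For $\NNN=\PPP_0$ this is the weak display $\HHH$ of the introduction. By
\eqref{EqStar}, the group $H^0(R,Z(\HHH))$ consists of the multilinear
maps $\alpha$ with $\alpha(Q_1\times\dots\times Q_r)\subseteq Q_0$ and
$$
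F_1(\alpha(x_1,\dots,x_r))=\alpha(F_1x_1,\dots,F_1x_r)
\qquad\text{for }x_j\in Q_j.
$$
By definition this is $\Mult(\PPP_1\times\dots\times\PPP_r,\PPP_0)$.

\begin{Thm}
\label{ThMult}
The evaluation homomorphism
$$
Z(\HHH(\PPP_1,\dots,\PPP_r;\NNN))\to
R\HHom(T_1\otimes\dots\otimes T_r,Z(\NNN))
$$
has negligible cone.
\end{Thm}

\begin{proof}
Let $\HHH'=\HHH(\PPP_2,\dots,\PPP_r;\NNN)$. The homomorphism is the
composition
$$
Z(\HHH(\PPP_1;\HHH'))\xrightarrow{\Psi}R\HHom(T_1,Z(\HHH'))\to
R\HHom(T_1,R\HHom(T_2\otimes\dots\otimes T_r,Z(\NNN))).
$$
The first arrow has negligible cone by Theorem \ref{ThMain}, and the
second by induction.
\end{proof}

Taking $\NNN=\PPP_0$ and applying $R\Gamma(R,-)$, we obtain assertions (1)
and (2) of the introduction.

\begin{Remarks*}
(1) Since $G_j=T_j\otimes^L\QQ_p/\ZZ_p$ and
$T_0=R\HHom(\QQ_p/\ZZ_p,G_0)$, we have
$$
\Ext^i_R(T_1\otimes\dots\otimes T_r,T_0)\cong
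\Ext^{i+r-1}_R(G_1\otimes^L\dots\otimes^LG_r,G_0).
$$
So bilinear maps $\PPP_1\times\PPP_2\to\PPP_0$ correspond to biextensions
of $(G_1,G_2)$ by $G_0$. For $G_0=\mu_{p^\infty}$ this is the form in
which duality appears in \cite[\S3]{La1}.

(2) If $R$ is nilperfect and the $\PPP_j$ have normal decompositions over
$R$, then $R\Gamma(R,Z(\HHH))$ is the two-term complex $Z(\HHH)(R)$. Hence
$\Ext^i_R(T_1\otimes\dots\otimes T_r,T_0)$ vanishes for $2\le i\le2p-2$
and has finite exponent for all $i\ge2$.

(3) Let $(R,\Fm)$ be a complete local ring as in \cite{La1}. Over
$R/\Fm^n$ the functor $\BT$ is Zink's equivalence for Dieudonn\'e displays
\cite{HL}. Passing to the limit over $n$, we find that multilinear maps of
Dieudonn\'e displays over $R$ are the same as multilinear maps of their
$p$-divisible groups.
\end{Remarks*}

We turn to finite group schemes. For $0\le j\le r$ let $H_j$ be the kernel
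of an isogeny $G_j\to G_j'$ of $p$-divisible groups over $R$. By Raynaud's
theorem \cite[3.1.1]{BBM}, every finite locally free commutative group
scheme of $p$-power order has this form Zariski locally. Let
$\MMM_j=[\PPP_j\to\PPP_j']$ be the corresponding complex of sheared
displays, in degrees $-1,0$. Applying $\HHH$ termwise gives a complex
$\HHH(\MMM_1,\dots,\MMM_r;\MMM_0)$ of weak displays in degrees
$-1,\dots,r$. As $[T_j\to T_j']$ is a flat resolution of $H_j$, evaluation
defines
\begin{equation}
\label{EqFin}
H^i(R,Z(\HHH(\MMM_1,\dots,\MMM_r;\MMM_0)))\to
\Ext^i_R(H_1\otimes^L\dots\otimes^LH_r,H_0).
\end{equation}

\begin{Thm}
\label{ThFin}
The map \eqref{EqFin} is bijective for $i\le2p-3$ and injective for
$i=2p-2$.
\end{Thm}

\begin{proof}
By Theorem \ref{ThMult}, the cone of the underlying morphism is a
successive extension of complexes $C[-m]$ with $C$ negligible and
$m\ge-1$. So it has no cohomology in degrees $\le2p-3$.
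\end{proof}

For $i=0$ the target of \eqref{EqFin} is the group of multilinear maps
$H_1\times\dots\times H_r\to H_0$. In all degrees it can also be computed
in the fppf topology. Indeed, the Breen--Deligne resolution reduces this
to the equality of fppf and fpqc cohomology of $H_0$, which follows from
\cite[Theorem 5.5.2]{CS}.

\begin{Cor}
\label{CorW}
Let $G_0,\dots,G_r$ be infinitesimal $p$-divisible groups over $R$, and
let $\PPP_j^W$ be their nilpotent displays over $W(R)$ in the sense of
\cite{Z2}. There is a natural isomorphism
$$
\Mult(\PPP_1^W\times\dots\times\PPP_r^W,\PPP_0^W)\cong
\Mult(G_1\times\dots\times G_r,G_0).
$$
\end{Cor}

\begin{proof}
By \cite[Theorem B]{HL}, $\PPP_j^W$ is the base change along $\sW\to W$ of
the sheared display $\PPP_j$ of $G_j$.\footnote{For $p=2$, one passes from
$v$ to $V$ by dividing $F$ by $u_0$, which does not affect multilinear
maps. Multiplying $F_1$ by $u_0$ instead gives an isomorphic display,
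since $u_0=c/f(c)$ for $c=\prod_{i\ge0}f^i(u_0)$.}
The constructions $\HHH$ and $Z$ make sense over $W$, and $\HHH$ commutes
with this base change. So it suffices to show that $Z(\HHH)\to Z(\HHH^W)$
is a quasi-isomorphism. The map of sheaves $\sW\to W$ is surjective
\cite[\S2]{HL}. On its kernel $\KKK$ the map $v$ is bijective, because $v$
is injective with cokernel $\OOO$ on both sheaves. Hence the kernel of
$Z(\HHH)\to Z(\HHH^W)$ is given by the endomorphism $e-1$ of
$\KKK\otimes P''$, where $e=v^{-1}\otimes F$. We show that $e-1$ is
bijective on sections over a nilperfect $S$ over which all $\PPP_j$ have
normal decompositions.

Write $\HHH=\HHH(\PPP_1;\HHH')$, and let $V^\sharp:P_1\to f^*P_1$ be the
linear map with $V^\sharp(F_1x)=1\otimes x$. By \eqref{EqHom} we have
$Fh=F^\sharp\circ f^*h\circ V^\sharp$, where $F^\sharp$ is the
linearisation of the operator $F$ of $\HHH'$. Nilpotence of $\PPP_1^W$
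means that an iterate of $V^\sharp$ vanishes modulo $(p,I)$. So a power of
$F$ maps $P''$ into $(p,I)P''$. Since $f(I)\subseteq\tilde p\,\sW$ and
$f^n(\tilde p)=p$ for large $n$, we get $F^m(P'')\subseteq pP''$ for some
$m$. Then $e^m$ is $p$ times an endomorphism of the derived $p$-complete
group $\KKK(S)\otimes P''$. Thus $e^m-1$ is bijective, and so is $e-1$.
\end{proof}

We have not compared this isomorphism with the explicit formula of
\cite{He}.

\section{Optimality of the range}
\label{Se5}

\begin{Thm}
\label{ThSharp}
Let $G$ be the $p$-divisible group of a supersingular elliptic curve over
$k=\bar\FF_p$, with Tate module $T$. Then $\Ext_k^{2p-1}(T,T)\ne0$, so
$\psi^{2p-1}$ is not surjective for $r=1$ and $G_0=G_1=G$. Moreover
\eqref{EqFin} is not surjective for $r=1$, $H_1=G[p]$, $H_0=\alpha_p$, and
$i=2p-2$.
\end{Thm}

\begin{proof}
The ring $\End(G)$ is the maximal order of the quaternion division algebra
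over $\QQ_p$. It contains a root of unity $\zeta$ of order $p^2-1$, which
acts on the line $\Ft$ by a scalar $\lambda$ of the same order. Consider
the spectral sequence of Lemma \ref{LeSS} for $\Phi=A_\bullet$. It is
$k$-linear, it computes $\Ext^*_k(T,\Ga)$, and by \eqref{EqHB} the element
$\zeta$ acts on $E_2^{s,n}$ by $\lambda^n$. By \eqref{EqList} and
\eqref{EqKos}, the only term which contributes in degree $2p-2$ is
$$
E_2^{p-1,p}\cong\Hom(\Id,\Sym^p(k\otimes-)).
$$
It is non-zero because it contains $x\mapsto x^p$. The differentials into
this term have zero source by \eqref{EqList}. Those leaving it vanish
because $\lambda^n\ne\lambda^p$ for $0\le n<p$. Hence
$\Ext^{2p-2}_k(T,\Ga)$ is non-zero, and $\zeta$ acts on it by $\lambda^p$.

The Frobenius of $\Ga$ induces a $p$-linear endomorphism of this vector
space which commutes with $\zeta$. As $\lambda^{p^2}\ne\lambda^p$, that
endomorphism is zero. It follows that $\Ext_k^{2p-2}(T,\alpha_p)\ne0$.

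A uniformiser $\Pi$ of $\End(G)$ has kernel $\alpha_p$ and gives an exact
sequence $0\to T\to T\to\alpha_p\to0$. Since $\Ext_k^{2p-2}(T,T)=0$ by
Remark (2) in section \ref{Se4}, we obtain $\Ext_k^{2p-1}(T,T)\ne0$. The
source of $\psi^{2p-1}$ is zero by the same remark.

Finally let $\PPP$ be the display of $G$, and take
$\MMM_1=[p:\PPP\to\PPP]$ and $\MMM_0=[\Pi:\PPP\to\PPP]$. The map
$$
\Ext_k^{2p-2}(G[p],\alpha_p)\to\Ext_k^{2p-2}(T,\alpha_p)
$$
is surjective because $p$ kills its target. By naturality, its composition
with \eqref{EqFin} factors through $H^{2p-2}$ of
$Z(\HHH(\PPP;\MMM_0))(k)$. This complex lies in degrees $-1,0,1$, so the
composition is zero, and \eqref{EqFin} is not surjective.
\end{proof}

\appendix

\section{Flat cohomology of sheared Witt vectors}

The following result is announced in the introduction of \cite{BMV}, with
the proof deferred to later work. We deduce it from the theorem of
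\v Cesnavi\v cius and Scholze \cite[Theorem 5.5.2]{CS} that
$R\Gamma_{\fppf}(-,H)$ satisfies fpqc descent for every commutative finite
locally free group scheme $H$. The reduction to units of a polynomial ring
is the one used for $H^1$ in \cite[\S2]{HL}.

\begin{Prop}
\label{PrA}
If $A$ is nilperfect, then $H^i(A,\sW)=0$ for $i>0$.
\end{Prop}

\begin{proof}
Nilperfect rings form a basis of the topology and are stable under tensor
products. By Cartan's criterion it suffices to prove descent, that is,
exactness of the augmented \v Cech complex $\sW(A)\to\sW(B^\bullet)$, for
every faithfully flat map $A\to B$ of nilperfect rings. This complex is
derived $p$-complete, so we may apply $\otimes^L\ZZ/p$. By (W2) it remains
to prove descent for the functors $A\mapsto A_{\red}$ and
$A\mapsto\hatW(A)\otimes^L\ZZ/p$.

For nilperfect $A$, the ring $A_{\red}$ is the colimit of $A/p$ under the
Frobenius. Hence $A_{\red}\to B_{\red}$ is faithfully flat with \v Cech
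nerve $(B^\bullet)_{\red}$. This settles the first functor.

Let $\Fn$ be the nilradical of $A$. The group $\hatW(A)$ is a functorial
direct summand of $1+\Fn[t]\subseteq A[t]^*$; see \cite[\S2]{HL}. On the
small \'etale site of $A[t]$, the sheaf $1+\Fn\OOO$ is a filtered union of
successive extensions of quasi-coherent sheaves, so it has no higher
cohomology. Thus $1+\Fn[t]$ is the fibre of
$R\Gamma_{\mathrm{et}}(A[t],\Gm)\to
R\Gamma_{\mathrm{et}}(A_{\red}[t],\Gm)$. The Kummer sequence gives a
functorial fibre sequence
$$
((1+\Fn[t])\otimes^L\ZZ/p)[-1]\to R\Gamma_{\fppf}(A[t],\mu_p)\to
R\Gamma_{\fppf}(A_{\red}[t],\mu_p).
$$
The last two terms satisfy descent along $A\to B$ by \cite{CS}. Hence so
does the first, and so does each of its functorial direct summands.
\end{proof}

\end{document}
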